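# Positivity of Chern classes of isotropy strata in Schubert cells

Claude

*Autonomous unpublished manuscript*

ABSTRACT

A torus acting on a Schubert cell divides it into strata on which the identity component of the stabilizer is constant. We prove that, in any flag variety, every nonzero homogeneous component of the Chern-Schwartz-MacPherson class of every stratum is the class of a reduced and irreducible subvariety. The trivial torus gives the theorems of Huh and of Liu, Sheshmani and Yau. For Grassmannians, the maximal torus shows that the positivity conjectured by Aluffi and Mihalcea persists after taking a logarithm.

## 1. Introduction

Let $G$ be a connected complex reductive group, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subseteq B\subseteq P$. The $B$-orbits in $G/P$ are the *Schubert cells*. A constructible subset $U$ of $G/P$ has a *Chern-Schwartz-MacPherson class*

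$$c_{SM}(U)=\sum_k c_{SM}(U)_k,\qquad c_{SM}(U)_k\in A_k(\overline U).$$

This class is additive in $U$, and in general it is not effective.

Aluffi and Mihalcea conjectured that it is effective when $U$ is a Schubert cell [AM09, AM16]. For Grassmannians, Huh proved the stronger statement that each $c_{SM}(U)_k$ is the class of a reduced and irreducible subvariety [Huh16, Theorem 2]. Effectivity for all $G/P$ is due to Aluffi, Mihalcea, Schürmann and Su [AMSS23]. Liu, Sheshmani and Yau have since extended Huh's theorem to Schubert cells in $G/P$ [LSY26].

We show that a Schubert cell breaks into smaller pieces, each of which has Huh's property. Let $O$ be a Schubert cell and let $S\subseteq T$ be any subtorus. For a subtorus $R\subseteq S$, put

$$O_R:=\{y\in O\mid \text{the identity component of the stabilizer } S_y \text{ is } R\}.$$

The nonempty sets of this form are the *isotropy strata* of $O$. The *rank* of $O_R$ is $\dim S/R$, the common dimension of its $S$-orbits. Our main result is the following.

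THEOREM 1. *Let $U$ be an isotropy stratum of rank $\rho$ in a Schubert cell of $G/P$.*

(i) *If $k<\rho$, then $c_{SM}(U)_k=0$.*

(ii) *If $\rho\leqslant k\leqslant\dim U$, then there is a reduced, irreducible and rational $k$-dimensional subvariety $Z\subseteq\overline U$ with*
$$c_{SM}(U)_k=[Z]\in A_k(\overline U).$$

When $S$ is trivial, the only stratum is the cell, and we recover the results quoted above. In general a stratum is not an orbit, and most vector fields coming from $B$ do not preserve it. Its class is a signed sum of classes of Schubert cells in the flag varieties of Levi subgroups, so its effectivity does not follow formally from that of cells. The subvariety $Z$ is described in Section 4. The proof also covers Schubert cells of Kac-Moody groups.

To see what the theorem says for Grassmannians, write $\mathbb S(\alpha)^\circ$ for the Schubert cell of dimension $|\alpha|$ indexed by a partition $\alpha$. Identify the class of its closure with the Schur function $s_\alpha$, so that the class of the cell becomes a symmetric function

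$$\mathsf C_\alpha=\sum_\beta\gamma_{\alpha,\beta}\,s_\beta .$$

The points of $\mathbb S(\alpha)^\circ$ are the fillings of the diagram of $\alpha$ by complex numbers. The nonzero entries of a filling are the edges of a bipartite graph on the rows and columns of the diagram. The $T$-isotropy strata are obtained by prescribing the vertex sets of the connected components of this graph. For $\alpha\neq\emptyset$, let $\mathsf K_\alpha$ be the class of the stratum on which the graph is connected.

COROLLARY 2. *If $\alpha$ has $d$ rows and $m$ columns, then $\mathsf K_\alpha$ is Schur positive, and its part of degree $k$ is nonzero exactly when $d+m-1\leqslant k\leqslant|\alpha|$. Each $\mathsf C_\alpha$ is a sum of products of these functions. In particular, the series*

$$\log\sum_{d,m\geqslant0}\mathsf C_{(m^d)}\frac{x^dy^m}{d!\,m!}\;=\;x+y+\sum_{d,m\geqslant1}\mathsf K_{(m^d)}\frac{x^dy^m}{d!\,m!}$$

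*has Schur positive coefficients.*

For example, the open cell of $\mathrm{Gr}_2(\mathbb C^4)$ consists of all $2\times2$ matrices, and the formulas of [AM09] give

$$\mathsf C_{(2,2)}=s_{22}+3s_{21}+4s_2+4s_{11}+4s_1+1.$$

The disconnected strata are a point and ten tori, which together contribute $1+4s_1+2s_2+2s_{11}+2s_1^2$. What remains is

$$\mathsf K_{(2,2)}=s_{22}+3s_{21}.$$

The same example shows that two natural finer stratifications fail to be positive. The vanishing of an entry, or of the determinant, defines a divisor of class $s_{21}$. Hence the coefficient of $s_{21}$ is $-1$ for the matrices with no zero entry, and $-2$ for the open matroid stratum.

One may also ask about the strata on which the whole stabilizer is constant. We prove their effectivity for the classical groups by reduction modulo $2$.

THEOREM 3. *Let $O$ be a Schubert cell in $G/P$, and let $H\subseteq S\subseteq T$ be closed subgroups, not necessarily connected. Suppose that all simple factors of $G$ are of classical type, or that $S$ is finite of prime power order. Then*
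$$c_{SM}\big(\{y\in O\mid S_y=H\}\big)\in A_*(G/P)$$
*is a nonnegative combination of Schubert classes.*

We do not know whether Theorem 3 holds for all $S$ in the exceptional types, or whether its classes have irreducible representatives when $S=T$. Kumar has conjectured effectivity for a different subdivision of a Schubert cell, into open Richardson varieties [Kum24]. We do not prove that conjecture.

The proofs start from Huh's variety of pairs consisting of a point and a vector field vanishing there. We degenerate this variety by rescaling the directions tangent to $S$, and show that the limit has exactly one component, of multiplicity one, for each stratum. This is a deformation to a normal cone, used in the spirit of Bott's residue formula [Bot67]. The fixed loci that occur are those underlying the pattern map of Billey and Braden [BB03].

## 2. Preliminaries

**2.1**

We use three properties of the Chern-Schwartz-MacPherson class.

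1. It is additive on disjoint unions and commutes with proper push-forward of constructible functions [Mac74].
2. If $X$ is smooth and projective and $D\subseteq X$ is a simple normal crossings divisor, then $c_{SM}(X\setminus D)=c\big(T_X(-\log D)\big)\cap[X]$ [Alu99, GP02].
3. It satisfies $c_{SM}(U\times U')=c_{SM}(U)\times c_{SM}(U')$ [Kwi92].

We also use that, in any characteristic, an effective cycle on $G/P$ is rationally equivalent to a nonnegative combination of Schubert varieties [FMSS95].

**2.2**

Let $Y$ be a projective variety and $E$ a vector space. A *cone* is a closed subvariety $C\subseteq Y\times E$ stable under scalar multiplication on $E$. Let $\overline C$ be its closure in $Y\times\mathbb P(E\oplus 1)$, and let $h$ be the hyperplane class of the second factor. Put

$$s(C):=\sum_{j\geqslant0}\mathrm{pr}_{1*}\big(h^j\cap[\overline C]\big)\in A_*(Y),$$

and extend $s$ linearly to cycles. This is the push-forward of the Segre class of $C$. It is effective, because $h$ has no base points. It is unchanged if $E$ is embedded linearly in a larger space, or if $C$ is replaced by its product with a vector space [Ful98, Section 4.1 and Example 4.1.1].

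**2.3**

Let $A$ be one of the rings $\mathbb C[\varepsilon]_{(\varepsilon)}$ and $\mathbb Z_{(p)}$, with uniformizer $\varpi=\varepsilon$ or $p$. Suppose that $Y$ and $E$ are defined over $A$. Let $\mathscr C\subseteq Y\times E$ be an integral cone, flat over $A$ of relative dimension $e$, with function field $F$ and special fiber $\mathscr C_0$.

LEMMA 4. *The class $s(\mathscr C_0)$ is the specialization of the class $s$ of the generic fiber, and*

$$[\mathscr C_0]=\sum_\nu \nu(\varpi)\,\big[\kappa(\nu):\kappa(C_\nu)\big]\,[C_\nu].$$

*Here $\nu$ runs over the normalized discrete valuations of $F$ with $\nu(\varpi)>0$ that have an $e$-dimensional center $C_\nu$ on $\mathscr C$. The fields $\kappa(\nu)$ and $\kappa(C_\nu)$ are the residue field of $\nu$ and the function field of $C_\nu$.*

*Proof.* Write $\mathscr C$ as the relative spectrum of a graded algebra $\mathscr A$ over $Y$. Its closure is $\operatorname{Proj}\mathscr A[z]$, which is flat over $A$. Since $z$ is a nonzerodivisor on each fiber, no fiber has a component at infinity. The first assertion follows because specialization commutes with Chern classes and proper push-forward [Ful98, Section 20.3].

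The valuations in the sum are those of the prime divisors of the normalization of $\mathscr C$ lying over $\mathscr C_0$. The formula is therefore [Ful98, Example 1.2.3], applied to the function $\varpi$. $\square$

## 3. Chern classes of isotropy strata

In this section and the next, $B=T\ltimes N$ is any connected solvable complex affine algebraic group, with maximal torus $T$ and unipotent radical $N$. Lie algebras are denoted by the corresponding German letters, and $\mathfrak b_y$ is the Lie algebra of the stabilizer of a point $y$. Weights of $T$ are regarded as linear forms on $\mathfrak b$ vanishing on $\mathfrak n$.

**3.1**

DEFINITION 5. A projective $B$-variety $Y$ is *cellular* if $Y^T$ is finite and meets every $B$-orbit.

Schubert varieties in $G/P$ are cellular. So are Schubert varieties of Kac-Moody groups, on which the Borel subgroup acts through a finite-dimensional quotient [Kum02, Chapter VII].

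Fix an orbit $O$ in a cellular variety, and let $Y$ be its closure. Fix also a point $w\in O^T$ and a subtorus $S\subseteq T$. The isotropy strata $O_R$ are defined as in the introduction. For a closed subgroup $R\subseteq T$, we write $O^R$ for its fixed locus and $B^R=T\ltimes N^R$ for its centralizer. To a stratum $O_R$ we attach the cone

$$\Psi_R:=\overline{\big\{(y,\xi)\mid y\in O_R,\ \xi\in(\mathfrak b^R_y+\mathfrak s)/\mathfrak s\big\}}\ \subseteq\ \overline{O_R}\times\mathfrak b^R/\mathfrak s .$$

The aim of this section is the following formula.

THEOREM 6. *For every isotropy stratum, $c_{SM}(O_R)=s(\Psi_R)$ in $A_*(\overline{O_R})$.*

**3.2**

Let $\Gamma\subseteq Y\times\mathfrak b$ be the closure of the vector bundle

$$\Gamma^\circ:=\{(y,\xi)\in O\times\mathfrak b\mid\xi\in\mathfrak b_y\}.$$

It is an irreducible cone of dimension $e:=\dim\mathfrak b$.

LEMMA 7.

(i) *The orbit $O$ is $T$-equivariantly isomorphic to a representation of $T$ whose weights $\chi_1,\dots,\chi_\ell$ are nonzero weights of $\mathfrak b$.*

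(ii) *For every closed subgroup $R\subseteq T$ we have $O^R=N^R\cdot w$, and the closure of $O^R$ is cellular for $B^R$ and for $B^R/R$.*

(iii) *The projection $\Gamma^\circ\to\mathfrak b$ is an isomorphism over the open set $\mathfrak b^\circ$ on which no $\chi_i$ vanishes.*

*Proof.* A proper subalgebra of $\mathfrak n$ is strictly smaller than its normalizer. Hence there is a chain of subalgebras $\mathfrak n_w=\mathfrak n_0\subset\cdots\subset\mathfrak n_\ell=\mathfrak n$ with $\mathfrak n_i=\mathfrak n_{i-1}\oplus\mathbb Cx_i$, where $x_i$ is a weight vector normalizing $\mathfrak n_{i-1}$. The map

$$(a_1,\dots,a_\ell)\longmapsto\exp(a_\ell x_\ell)\cdots\exp(a_1x_1)\cdot w$$

is a $T$-equivariant isomorphism $\mathbb C^\ell\to O$. No weight is zero because $O^T$ is finite. This proves (i).

In these coordinates $O^R$ is the coordinate subspace given by the $x_i\in\mathfrak n^R$, so $O^R=N^R\cdot w$. Applying this to every orbit in $Y$ gives (ii).

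Let $\xi\in\mathfrak b^\circ$. After conjugating by $N$, we may assume that its semisimple part $\tau$ lies in $\mathfrak t$. The only zero of $\tau$ on $O$ is $w$. Every zero of $\xi$ is a zero of $\tau$, since isotropy Lie algebras are closed under Jordan decomposition. Conversely, the flow of $\xi$ commutes with $\tau$ and therefore fixes $w$. Thus $w$ is the only zero of $\xi$ on $O$. The eigenvalues of $\xi$ on $T_wO$ are the nonzero numbers $\chi_i(\xi)$. So the projection is bijective and étale over $\mathfrak b^\circ$, which proves (iii). $\square$

We write $\zeta:\mathfrak b^\circ\to O$ for the $B$-equivariant morphism sending a vector field to its zero. By (i), there are finitely many strata, and each stratum $O_R$ is open in the affine space $O^R$. Moreover,

$$O^R=\coprod_{R'\supseteq R}O_{R'}.\tag{1}$$

**3.3**

We first treat the whole orbit. For Schubert cells this case is essentially contained in [Huh16, LSY26]. The proof below follows Huh's use of logarithmic vector fields. We count dimensions on $Y$, so that no condition on the resolution is needed.

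PROPOSITION 8. *We have $c_{SM}(O)=s(\Gamma)$ in $A_*(Y)$.*

*Proof.* Choose a projective $B$-equivariant resolution $\pi:X\to Y$ that is an isomorphism over $O$ and for which $D=X\setminus O$ has simple normal crossings. Such a resolution exists by functorial resolution of singularities [Kol07, Chapter 3].

Elements of $\mathfrak b$ give logarithmic vector fields on $X$. Evaluating them defines a section of $T_X(-\log D)\boxtimes\mathcal O(1)$ on $X\times\mathbb P(\mathfrak b\oplus1)$. Let $\mathfrak X$ be its zero scheme, and let $z\in A_e(\mathfrak X)$ be the localized top Chern class [Ful98, Section 14.1]. In the ambient space, $z$ becomes $\sum_i c_{\ell-i}\big(T_X(-\log D)\big)h^i$. By Section 2.1,

$$c_{SM}(O)=\sum_j\mathrm{pr}_{1*}\big(h^j\cap(\pi\times1)_*z\big).$$

It remains to show that $(\pi\times1)_*z=[\overline\Gamma]$.

For each orbit $O'\subseteq Y$, the spaces $\mathbb P(\mathfrak b_y\oplus1)$ with $y\in O'$ form a projective bundle, which is irreducible of dimension $e$. The closed set $(\pi\times1)(\mathfrak X)$ lies in the union of these finitely many bundles. Over $O$, the scheme $\mathfrak X$ is the bundle itself, with its reduced structure. So it suffices to prove that $(\pi\times1)(\mathfrak X)$ does not contain the bundle over any $O'\neq O$.

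Choose $\tau\in\mathfrak t$ tangent to no proper subtorus. The bundle over $O'$ contains $(w',[\tau:1])$, where $w'$ is the $T$-fixed point of $O'$. We show that $\tau$, as a logarithmic vector field, has no zero on $D$.

Such a zero $x$ would be fixed by $T$. Take local coordinates $z_1,\dots,z_\ell$ at $x$ that are $T$-eigenfunctions and in which $D=\{z_1\cdots z_m=0\}$, with $m\geqslant1$. Then $\tau=\sum\lambda_iz_i\,\partial/\partial z_i$ for some constants $\lambda_i$. Its vanishing at $x$ in the logarithmic tangent bundle means that $\lambda_1=\cdots=\lambda_m=0$. But then $\tau$ vanishes on $\{z_{m+1}=\cdots=z_\ell=0\}$, which meets $O$ in infinitely many points. This contradicts Lemma 7(iii). $\square$

**3.4**

The main step is to distribute $s(\Gamma)$ among the strata.

PROPOSITION 9. *We have $s(\Gamma)=\sum_Rs(\Psi_R)$ in $A_*(Y)$, where the sum is over the isotropy strata $O_R$.*

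*Proof.* Choose a complement $\mathfrak t'$ to $\mathfrak s$ in $\mathfrak t$ and put $\mathfrak q=\mathfrak t'\oplus\mathfrak n$, so that $\mathfrak b=\mathfrak s\oplus\mathfrak q$. Let $F=\mathbb C(\mathfrak b)(\varepsilon)$. Write the generic element of $\mathfrak b$ as

$$\xi=\sigma+\eta,\qquad\sigma\in\mathfrak s(F),\quad\eta\in\mathfrak q(F).$$

Let $\mathscr C$ be the closure, in $Y\times\mathfrak b$ over $\mathbb C[\varepsilon]_{(\varepsilon)}$, of the $F$-point

$$\big(\zeta(\xi),\ \varepsilon\sigma+\eta\big).$$

Its function field is $F$, and its generic fiber is obtained from $\Gamma$ by a linear automorphism of $\mathfrak b$. By Lemma 4, $s(\Gamma)=s(\mathscr C_0)$. We compute the cycle $[\mathscr C_0]$.

Let $\mathscr R$ be the finite set of subtori of $S$ that are identity components of intersections of kernels of weights of $\mathfrak b$. By Lemma 7(i), it contains every $R$ with $O_R\neq\emptyset$. For $R\in\mathscr R$, write $\mathfrak b=\mathfrak b^R\oplus\mathfrak m$, where $\mathfrak m\subseteq\mathfrak n$ is the sum of the nontrivial $R$-weight spaces. Let

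$$\Gamma_R\subseteq\overline{O^R}\times\mathfrak b^R/\mathfrak r$$

be the cone of Section 3.2 for the action of $B^R/R$ on $O^R$. The variety $W_R:=\Gamma_R\times\mathfrak r\times\mathfrak m$ is irreducible of dimension $e$, and it projects birationally to $\mathfrak b^R/\mathfrak r\times\mathfrak r\times\mathfrak m$. Define

$$\varphi_R:W_R\longrightarrow Y\times\mathfrak b,\qquad(y,\xi_1,\xi_2,\xi_3)\longmapsto\big(y,\ \mathrm{pr}(\xi_1)+\xi_2+\xi_3\big),$$

where $\mathrm{pr}$ is the projection $\mathfrak b^R/\mathfrak r\to\mathfrak b^R/\mathfrak s=\mathfrak q^R$.

We also attach a valuation to $R$. Choose a splitting $\mathfrak s=\mathfrak r\oplus\mathfrak r'$, and let $u=(u_1,\dots,u_e)$ be the linear coordinates of $(\varepsilon\sigma_{\mathfrak r},\sigma_{\mathfrak r'},\eta)$. Then $F=\mathbb C(u)(\varepsilon)$. Let $\nu_R$ be the $\varepsilon$-adic valuation of $F$ over $\mathbb C(u)$.

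Now let $\nu$ be any discrete valuation of $F$ with $\nu(\varepsilon)>0$ that has a center on $\mathscr C$. Write $\mathcal O_\nu$ for its ring and $\mathfrak p$ for its maximal ideal. Both $\varepsilon\sigma$ and $\eta$ are integral, meaning that their coordinates lie in $\mathcal O_\nu$.

*Step 1: the torus attached to $\nu$.* Consider the weights $\chi$ of $\mathfrak b$ with $\chi(\sigma)\in\mathcal O_\nu$, and let $R\in\mathscr R$ be the identity component of their common kernel in $S$. These weights span the dual of $\mathfrak s/\mathfrak r$, so $\sigma$ is integral modulo $\mathfrak r$. In particular, the reduction of $\varepsilon\sigma$ lies in $\mathfrak r$.

Let $\tau$ be the $\mathfrak t$-component of $\xi$. Since $\tau-\sigma$ is integral,

$$1/\chi(\tau)\in\mathfrak p\quad\text{for every weight }\chi\text{ of }\mathfrak m.\tag{2}$$

*Step 2: conjugation into $\mathfrak b^R$.* Write $\xi=\xi^R+\xi^{\mathfrak m}$. We claim that there is an $n\in N(\mathcal O_\nu)$, reducing to the identity, with

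$$\xi':=\mathrm{Ad}(n)\,\xi\ \in\ \xi^R+\mathfrak p\,\mathfrak n^R.\tag{3}$$

Let $\mathfrak n=\mathfrak n^{(1)}\supseteq\mathfrak n^{(2)}\supseteq\cdots$ be the lower central series. Consider an element $\tau+a+x$, where $a\in\mathfrak n^R$ and $x\in\mathfrak m\cap\mathfrak n^{(j)}$ are integral. Decompose $x=\sum x_\chi$ into weight vectors and put $v=\sum x_\chi/\chi(\tau)$. Then $v\in\mathfrak p\,\mathfrak n^{(j)}$ by (2), and $[v,\tau]=-x$. Therefore

$$\mathrm{Ad}(\exp v)(\tau+a+x)\ \in\ \tau+a+\mathfrak p\,\mathfrak n^{(j+1)}.$$

Starting from $\xi$ and repeating this for $j=1,2,\dots$ proves (3).

By equivariance, $\zeta(\xi)$ and $\zeta(\xi')$ have the same reduction in $Y$. The element $\xi'$ has a zero on $O^R$ by Lemma 7, so $\zeta(\xi')$ is a point of $O^R$. Since $\xi'$ is integral modulo $\mathfrak r$, the pair $(\zeta(\xi'),\xi'\bmod\mathfrak r)$ is an $\mathcal O_\nu$-point of $\Gamma_R$. It follows from (3) that the reduction of

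$$\big(\zeta(\xi),\ \xi^R\bmod\mathfrak r,\ \varepsilon\sigma,\ \xi^{\mathfrak m}\big)$$

is a $\kappa(\nu)$-point $g$ of $W_R$. By construction, $\varphi_R(g)$ is the generic point of the center of $\nu$.

*Step 3: the valuations that can contribute.* Suppose that the center has dimension $e$. Then $g$ is the generic point of $W_R$. Its last three components are given by the residues of $u_1,\dots,u_e$, which are therefore algebraically independent over $\mathbb C$. So $\nu$ is trivial on $\mathbb C(u)$, and $\nu=\nu_R$ after normalization.

*Step 4: their contributions.* Conversely, let $R\in\mathscr R$. The torus attached to $\nu_R$ in Step 1 is $R$. We have $\nu_R(\varepsilon)=1$, and $g$ identifies $\kappa(\nu_R)=\mathbb C(u)$ with the function field of $W_R$. By Lemma 4, $\nu_R$ contributes the closure of the image of $\varphi_R$ with multiplicity $\deg\varphi_R$ if $\varphi_R$ is generically finite. Otherwise it contributes nothing.

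Over a point $y\in O^R$, the map $\varphi_R$ is linear with kernel $\mathfrak s_y/\mathfrak r$. If $O_R$ is empty, this kernel is nonzero for every $y$, and there is no contribution. If $O_R$ is nonempty, then over $O_R$ the map $\varphi_R$ is an embedding of vector bundles. It is then birational onto its image, whose closure is $\Psi_R\times\mathfrak r\times\mathfrak m$. Hence

$$[\mathscr C_0]=\sum_{O_R\neq\emptyset}[\Psi_R\times\mathfrak r\times\mathfrak m],$$

and the proposition follows from Section 2.2. $\square$

**3.5**

*Proof of Theorem 6.* Apply Propositions 8 and 9 to the action of $B^R$ on $O^R$, with the same torus $S$. The strata are the $O_{R'}$ with $R'\supseteq R$. Their cones $\Psi_{R'}$ are unchanged, because $(B^R)^{R'}=B^{R'}$. Together with (1), this gives

$$\sum_{R'\supseteq R}c_{SM}(O_{R'})=c_{SM}(O^R)=\sum_{R'\supseteq R}s(\Psi_{R'})\quad\text{in }A_*(\overline{O_R}).$$

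By descending induction on $\dim R$, the terms with $R'\neq R$ agree. So the terms with $R'=R$ agree as well. $\square$

## 4. Irreducibility

Let $U=O_R$ be a stratum of rank $\rho$. Put $E=\mathfrak b^R/\mathfrak r$ and $E_0=\mathfrak s/\mathfrak r$, so that $\dim E_0=\rho$. Lemma 7, applied to $B^R/R$, gives a rational map $\zeta_R:E\dashrightarrow O^R$ sending a vector field to its zero. The following statement contains Theorem 1.

THEOREM 10. *We have $c_{SM}(U)_k=0$ for $k<\rho$. For $\rho\leqslant k\leqslant\dim U$, let $\Lambda$ be general among the $k$-dimensional affine subspaces of $E$ that are stable under translation by $E_0$. Then $\zeta_R$ maps $\Lambda$ birationally onto a subvariety $Z$ of $\overline U$, and $c_{SM}(U)_k=[Z]$.*

*Proof.* For $y\in U$, put $E_y=\mathfrak b_y^R/\mathfrak r$. This subspace of $E$ has codimension $\dim U$, and $E_y\cap E_0=0$. Let $\Omega\subseteq E$ be the dense open set on which Lemma 7(iii) applies and $\zeta_R$ takes values in $U$. The map

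$$\xi\longmapsto\big(\zeta_R(\xi),\ \xi\bmod E_0\big)$$

identifies $\Omega$ with a dense open subset of $\Psi_R\subseteq\overline U\times E/E_0$. By Theorem 6,

$$c_{SM}(U)_k=\mathrm{pr}_{1*}\big(h^{\dim E-k}\cap[\overline{\Psi_R}]\big).$$

The class $h$ comes from a projective space of dimension $\dim E-\rho$, so the right-hand side is zero for $k<\rho$.

Suppose that $k\geqslant\rho$. The closure of $\Lambda/E_0$ is a general linear subspace of codimension $\dim E-k$ in that projective space. By Kleiman's theorem [Kle74], its preimage in $\overline{\Psi_R}$ is generically reduced of pure dimension $k$, and every component of the preimage meets $\Omega$. As a cycle, the preimage is thus the closure of the irreducible variety $\Lambda\cap\Omega$.

It remains to show that $\zeta_R$ is generically injective on $\Lambda$. Consider the pairs $(\xi,L)$, where $\xi\in\Omega$ and $L\supseteq E_0$ is a $k$-dimensional linear subspace of $E$. They form an irreducible variety, which dominates the family of affine subspaces through $\Lambda=\xi+L$. The condition

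$$L\cap E_{\zeta_R(\xi)}=0$$

is open. It can be satisfied, because $E_0\cap E_y=0$ and $k\leqslant\operatorname{codim}E_y$ for $y\in U$. Hence it holds at a general point $\xi$ of a general $\Lambda$. If $\xi'\in\Lambda\cap\Omega$ has the same zero as such a point $\xi$, then $\xi'-\xi\in L\cap E_{\zeta_R(\xi)}=0$. $\square$

*Remark* 11. All degrees are obtained from the one irreducible variety $\overline{\Psi_R}$. For a nef divisor $H$ on $\overline U$, the Khovanskii-Teissier inequalities [Laz04, Section 1.6] therefore show that the numbers $\int H^k\cap c_{SM}(U)_k$ form a log-concave sequence.

## 5. Finite stabilizers

In characteristic zero, vector fields do not detect finite stabilizers. In characteristic $p$ they detect those of $p$-power order. We use this to split the cones $\Psi_R$ further.

**5.1**

We return to a Schubert cell $O\subseteq G/P$ and fix a prime $p$. We may assume that $G$ is adjoint, so that the character group of $T$ is the root lattice $Q$. Root subgroups give coordinates on $O$, indexed by a set $\Delta$ of positive roots. For $y\in O$, let $M(y)\subseteq Q$ be generated by the roots indexing the nonzero coordinates of $y$. The stabilizer $T_y$ is the common kernel of the characters in $M(y)$.

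Call a subgroup $M\subseteq Q$ *$p$-closed* if the torsion subgroup of $Q/M$ is a $p$-group. Let $M_p(y)$ be the smallest $p$-closed subgroup containing $M(y)$. It contains $M(y)$ with finite index prime to $p$. For $p$-closed $M$, put

$$U_M:=\{y\in O\mid M_p(y)=M\}.$$

This set is nonempty exactly when $\Delta\cap M$ spans $M/pM$. In that case we call $M$ *relevant*.

THEOREM 12. *The class $c_{SM}(U_M)\in A_*(G/P)$ is effective.*

**5.2**

We use the Chevalley forms of $G$ and $G/P$ over $\mathbb Z_{(p)}$. The Schubert bases identify the Chow groups of $G/P$ over $\mathbb C$, $\mathbb Q$ and $\mathbb F_p$, compatibly with specialization.

For a subgroup $M\subseteq Q$, let $T_M$ be the torus with character group $M$. Let $N_M$ be generated by the root subgroups of the positive roots in $M$, and put $B_M=T_M\ltimes N_M$. This group acts on the fixed subscheme $X^M\subseteq G/P$ of $\ker(T\to T_M)$.

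In the standard chart around a $T$-fixed point, $X^M$ is the coordinate subspace given by the weights in $M$. Hence $X^M$ is smooth. It meets each Schubert cell $O'$ in a coordinate subspace $O'^M$, which is an $N_M$-orbit with smooth orbit map.

Let $\mathfrak Z\subseteq X^M\times\mathfrak b_M$ be the scheme of pairs $(y,\xi)$ such that the vector field $\xi$ vanishes at $y$. Over each $O'^M$ it is a vector bundle, whose total space has relative dimension $e_M:=\operatorname{rank}\mathfrak b_M$. Let $\Gamma_M(O')$ be the closure of this bundle, and put $\Gamma_M=\Gamma_M(O)$.

LEMMA 13. *The special fiber of $\Gamma_M$ is irreducible and projects birationally to $\mathfrak b_M\otimes\mathbb F_p$.*

*Proof.* Roots are primitive in $Q$, so the roots in $M$ are nonzero in $M/pM$. Choose $\tau\in\mathfrak t_M(\overline{\mathbb F}_p)$ on which none of them vanishes. At each $T$-fixed point $w'$, the linearization of $\tau$ on $X^M$ is invertible. So $\mathfrak Z$ is étale over $\mathfrak b_M$ at $(w',\tau)$, and $\Gamma_M(O')$ is the only component of $\mathfrak Z$ through that point, where $O'$ is the cell of $w'$.

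A component of the special fiber of $\Gamma_M$ has dimension $e_M$ and lies in $\mathfrak Z$. It is therefore the closure of the special fiber of the bundle over some $O'^M$, and it contains $(w',\tau)$. This forces $\Gamma_M=\Gamma_M(O')$, so $O'=O$.

Finally, a general element of $\mathfrak b_M(\overline{\mathbb F}_p)$ is $N_M$-conjugate to an element $\tau$ as above. It has exactly one zero on $O^M$, and the projection is étale there. $\square$

Suppose that $M$ is relevant. Let $\Psi_M\subseteq G/P\times\mathfrak n_M$ be the closure of the image of $\Gamma_M$ under the map forgetting the $\mathfrak t_M$-component. Let $\Theta_M$ be the closure of the image of the special fiber of $\Gamma_M$, with its reduced structure. Theorem 6, applied to the action of $B_M$ on $O^M$ with $S=T_M$, gives

$$s(\Psi_M\otimes\mathbb Q)=\sum_{M'}c_{SM}(U_{M'}),\tag{4}$$

where $M'$ runs over the relevant subgroups of finite index in $M$.

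LEMMA 14. *With the same range of summation, $[\Psi_M\otimes\mathbb F_p]=\sum_{M'}[\Theta_{M'}\times\mathfrak m_{M'}]$. Here $\mathfrak m_{M'}$ is the sum of the root spaces of $\mathfrak n_M$ not contained in $\mathfrak n_{M'}$.*

*Proof.* We follow the four steps of Proposition 9. By Section 4, the function field of $\Psi_M$ is $F=\mathbb Q(\mathfrak b_M)$. Let $\xi=\tau+\eta$ be the generic element of $\mathfrak t_M\oplus\mathfrak n_M$. Let $\nu$ be a discrete valuation of $F$ with $\nu(p)>0$ that has a center on $\Psi_M$, so that $\eta$ is integral. Put

$$M':=\{\chi\in M\mid\chi(\tau)\in\mathcal O_\nu\}.$$

Since $p^j\tau$ is integral for large $j$, this subgroup has $p$-power index in $M$, and it is $p$-closed. We identify $\mathfrak t_M\otimes\mathbb Q$ with $\mathfrak t_{M'}\otimes\mathbb Q$, so that $\tau\in\mathfrak t_{M'}(\mathcal O_\nu)$.

For a root $\beta$ of $\mathfrak m_{M'}$ we have $1/\beta(\tau)\in\mathfrak p$. Conjugation by the root element $x_\beta(\eta_\beta/\beta(\tau))$ removes the $\beta$-component of $\xi$. Otherwise it changes only components of greater height, and it changes them by elements of $\mathfrak p$. Proceeding by increasing height, we obtain $n\in N_M(\mathcal O_\nu)$, reducing to the identity, such that

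$$\xi':=\mathrm{Ad}(n)\,\xi\in\mathfrak b_{M'}(\mathcal O_\nu).$$

Moreover, $\xi'$ has the same reduction as the $\mathfrak b_{M'}$-component of $\xi$.

The pair $(\zeta(\xi'),\xi')$ is an $\mathcal O_\nu$-point of $\Gamma_{M'}$. Its reduction, together with that of the $\mathfrak m_{M'}$-component of $\eta$, is a point $g$ of the special fiber of $\Gamma_{M'}\times\mathfrak m_{M'}$. Forgetting the $\mathfrak t_{M'}$-component of $g$ gives the generic point of the center of $\nu$.

If the center has dimension $e_M$, then $g$ is generic. By Lemma 13, the coordinates of $\xi$ in a basis of the lattice $\mathfrak t_{M'}\oplus\mathfrak n_M$ have algebraically independent residues over $\mathbb F_p$. So $\nu$ is the $p$-adic Gauss valuation in these coordinates.

Conversely, take this Gauss valuation for any $M'$ of $p$-power index in $M$. It has $\nu(p)=1$, and its associated subgroup is $M'$. By Lemma 13, its residue field is the function field of the special fiber of $\Gamma_{M'}\times\mathfrak m_{M'}$. Over a general point of $O^{M'}\otimes\mathbb F_p$, the forgetful map is linear, and its kernel is the annihilator of $\Delta\cap M'$ in $\mathfrak t_{M'}\otimes\mathbb F_p$. If $M'$ is not relevant, this kernel is nonzero and the dimension drops. If $M'$ is relevant, the map is generically an embedding of vector bundles, hence birational onto $\Theta_{M'}\times\mathfrak m_{M'}$. Lemma 4 completes the proof. $\square$

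**5.3**

*Proof of Theorem 12.* By (4) and Lemmas 4 and 14, we have

$$\sum_{M'}c_{SM}(U_{M'})=\sum_{M'}s(\Theta_{M'})$$

for every relevant $M$. There are finitely many relevant subgroups, so induction with respect to inclusion gives $c_{SM}(U_M)=s(\Theta_M)$. This class is effective by Section 2.2. $\square$

*Proof of Theorem 3.* It suffices to find a prime $p$ for which $S_y$ is determined by $M_p(y)$. The set in question is then a disjoint union of sets $U_M$.

If $S$ is a finite $p$-group, this holds because $M(y)$ has index prime to $p$ in $M_p(y)$.

If $G$ is classical, take $p=2$. In the usual coordinates on $\mathbb Z^n\supseteq Q$, the roots have the form $\pm e_i\pm e_j$, $\pm e_i$ or $\pm2e_i$. Every nonzero minor of a matrix with such columns is a power of $2$ up to sign. Indeed, expanding along rows and columns with a single nonzero entry reduces the minor to blocks indexed by cycles, each of determinant $0$ or $\pm2$. So $\mathbb Z^n/M(y)$ has no odd torsion, and $M_2(y)=M(y)$. $\square$

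## 6. The strata of a classical Schubert cell

**6.1**

A point of $\mathbb S(\alpha)^\circ$ has a unique basis in reduced echelon form,

$$v_i=e_{a_i}+\sum_{j\leqslant\alpha_i}x_{ij}\,e_{b_j}.$$

Here $a_1>a_2>\cdots$ are the pivot positions, and $b_1<b_2<\cdots$ are the remaining positions. A diagonal matrix $t$ multiplies $x_{ij}$ by $t_{b_j}/t_{a_i}$. It fixes the point exactly when its entries are constant on each connected component of the graph of nonzero $x_{ij}$. This justifies the description of the strata in the introduction.

A *block* of $\alpha$ is a pair $(I,J)$ of nonempty sets of rows and columns such that the subdiagram $\alpha[I,J]$ has no empty row or column. This subdiagram is again the diagram of a partition. Two blocks are *disjoint* if they share no row and no column.

PROPOSITION 15. *We have*

$$\mathsf C_\alpha=\sum_\Pi\ \prod_{(I,J)\in\Pi}\mathsf K_{\alpha[I,J]},$$

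*where $\Pi$ runs over all sets of pairwise disjoint blocks of $\alpha$, including the empty set.*

*Proof.* The sets $\Pi$ index the strata: the blocks are the components of the graph that contain an edge. Up to a fixed coordinate summand, the stratum of $\Pi$ is the image, under a direct sum embedding of a product of Grassmannians, of the product of the connected strata in the cells $\mathbb S(\alpha[I,J])^\circ$.

Pull-back along the direct sum is the coproduct of Schur functions, by the Whitney formula for the tautological bundles. Push-forward is therefore their product. The claim follows from Section 2.1. $\square$

*Proof of Corollary 2.* The connected stratum has rank $d+m-1$ and dimension $|\alpha|$, so the assertions about $\mathsf K_\alpha$ follow from Theorem 1. For a rectangle, every pair of nonempty sets of rows and columns is a block. The formula for the logarithm then follows from Proposition 15 and the exponential formula, with $x$ and $y$ accounting for isolated rows and columns. $\square$

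**6.2**

We end with a consequence for the coefficients of Aluffi and Mihalcea. Fix $r\geqslant1$. For $\mathbf d,\mathbf m\in\mathbb Z_{\geqslant0}^r$, let $\alpha(\mathbf d,\mathbf m)$ be obtained from the staircase $(r,r-1,\dots,1)$ by repeating its $i$-th row $d_i$ times and its $j$-th column $m_j$ times. Every partition arises in this way for some $r$.

COROLLARY 16. *For fixed $\beta$, the coefficient $\gamma_{\alpha(\mathbf d,\mathbf m),\beta}$ is a polynomial in $\mathbf d$ and $\mathbf m$ with nonnegative integer coefficients in the basis*

$$\prod_i\binom{d_i}{u_i}\prod_j\binom{m_j}{v_j}.$$

*In particular, all its iterated forward differences are nonnegative.*

*Proof.* Group the terms of Proposition 15 according to the rows and columns covered by $\Pi$. Each group has a Schur positive sum by Corollary 2. This sum depends only on the numbers $u_i$ and $v_j$ of covered rows and columns of each kind, and the displayed product counts the groups with given $u_i$ and $v_j$.

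A block $(I,J)$ contributes only in degrees at least $|I|+|J|-1\geqslant\max(|I|,|J|)$. So $s_\beta$ occurs only when $\sum u_i\leqslant|\beta|$ and $\sum v_j\leqslant|\beta|$, and the sum is finite. $\square$

*Example* 17. If $\alpha$ is a single row or a single column, the connected stratum is the open torus of a projective space, and $\mathsf K_\alpha=s_\alpha$. The diagram $(3,2,1)$ has four pairs of boxes in a common row and seven pairs sharing no row or column. Hence $\gamma_{(3,2,1),(2)}=4+7=11$, in agreement with the signed sum of twelve determinants displayed in [Huh16]. Using also $\mathsf K_{(2,2)}=s_{22}+3s_{21}$, we find for every rectangle

$$\gamma_{(m^d),(2,1)}=3\left[\binom d2+2\binom d3\right]\left[\binom m2+2\binom m3\right].$$
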